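\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{mathtools,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}_n}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Good}{\mathcal{G}_\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\Lap}{\mathcal{L}_{n,\eps}}
\newcommand{\une}{u_{n,\eps}}
\newcommand{\dd}{\,\mathrm{d}}
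\newcommand{\ip}[1]{\langle #1\rangle_{\ell^2(\X)}}
\newcommand{\lone}[1]{\|#1\|_{\ell^1(\X)}}
\newcommand{\Lone}[1]{\|#1\|_{L^1(\Omega)}}
\newcommand{\bv}[1]{\|#1\|_{BV_\eps}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator*{\argmin}{argmin}

\title{A short proof of convergence rates for Poisson learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bungert, Calder, Mihailescu, Houssou and Yuan proved that Poisson learning on a random geometric graph in $\Omega\subset\R^d$, with $n$ vertices and bandwidth $\eps$, converges to a Neumann problem with Dirac sources. Their $\ell^1$ rate is about $\eps^{\frac1{d+2}}$, and about $\eps^{\frac2{d+4}}$ for uniform data. We give a short proof of their theorem by duality, with no heat kernel asymptotics and no comparison of energies. It rests on two estimates: (1) The total variation of a graph function is controlled by the $\ell^1$ norms of the function and of its Laplacian. (2) Paired with a function of bounded variation, the graph Laplacian is consistent up to the boundary on solutions of the Neumann problem with bounded data. The proof also gives a stronger result. For every Lipschitz density bounded away from zero and every $\alpha<1$, the error is $\bigO\big(\eps^\alpha+(\frac{\log n}{n\eps^d})^{\frac1{d+2}}\big)$ with high probability. Convergence therefore holds whenever $(\log n/n)^{\frac1d}\ll\eps\ll1$.
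\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

In graph-based semi-supervised learning one extends labels from a few vertices of a weighted graph to all of them. The classical method is harmonic extension \cite{ZGL}. When labels are scarce its output is almost constant, apart from spikes at the labeled vertices \cite{NSZ,CST}. \emph{Poisson learning}, due to Calder, Cook, Thorpe and Slep\v{c}ev \cite{CCTS}, avoids this by turning the labels into point sources of a graph Poisson equation. For data drawn from a density $\rho$ on a domain $\Omega\subset\R^d$, its continuum counterpart is
\begin{equation}\label{eq:pde}
-\Div(\rho^2\nabla u)=\sum_{x\in\Gamma}a_x\delta_x\ \text{ in }\Omega,\qquad
\frac{\partial u}{\partial\nu}=0\ \text{ on }\partial\Omega,\qquad
\int_\Omega\rho^2u\dd x=0,
\end{equation}
where $\Gamma$ is the finite set of labeled points and the labels $a_x$ add up to zero. For $d\ge2$ the solution is unbounded and has infinite Dirichlet energy, so the usual routes to a continuum limit are not directly available.

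Bungert, Calder, Mihailescu, Houssou and Yuan \cite{BCMHY} proved convergence to \eqref{eq:pde}, with rates, and theirs is the only proof we know of. They smooth the graph sources by $k$ steps of a random walk, where $k$ is a negative power of the bandwidth. They then describe the smoothed sources through asymptotics of the graph heat kernel, compare the discrete and continuum energies for such sources, and finally undo the smoothing in the continuum. The rate results from balancing these errors in $k$.

Here we keep the sources as they are and put the regularity into a test function. The $L^1$ norm of the error is its integral against a function $g$ with $|g|\le1$. The Neumann problem with datum $g$ has a $C^{1,\alpha}$ solution $\phi_g$, which can be inserted into both equations. The two right hand sides then nearly agree, and it only remains to compare the left hand sides. Our \textbf{proof strategy} is as follows.
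\begin{enumerate}
\item We characterize $u$ by its pairings with bounded functions (Section~\ref{sec:continuum}). We extend graph functions to $\Omega$ and measure them in a $BV$ norm at the scale of the bandwidth (Section~\ref{sec:extension}). These steps are standard.
\item We bound the $BV$ norm of the graph solution by testing with a bounded increasing function of its local average (Section~\ref{sec:regularity}).
\item We bound the consistency error on $\phi_g$ by a small multiple of this $BV$ norm. A single identity handles both the interior and the boundary (Section~\ref{sec:consistency}).
\item We let $g$ be the sign of the error (Section~\ref{sec:combination}).
\end{enumerate}
No result of \cite{BCMHY} is used. We quote only the classical $W^{2,q}$ estimate for the Neumann problem, textbook facts on Sobolev and $BV$ functions, and Chernoff's inequality.

The tools have well-known origins. Duality for measure data is due to Stampacchia \cite{Stampacchia}. It was used for finite element error estimates by Scott \cite{Scott} and Casas \cite{Casas}, and in \cite[Section~2]{BCMHY} to compare two continuum solutions. Our final absorption step is in the spirit of Schatz \cite{Schatz}. Step~2 adapts the estimate of Boccardo and Gallou\"et \cite{BG}, with a test function known from discrete versions of that estimate \cite{DGH,GH}. The extension of graph functions is the variant from \cite{CGT} of the transportation maps of \cite{GTS}, and the kernel $\psi$ in Section~\ref{sec:consistency} comes from \cite{BIK,GGHS}; both also appear in \cite{BCMHY}. Mollifying to pass from a nonlocal to a local variation is a device found in \cite{AB,GTS}. Rates of consistency for nonlocal Neumann operators are known for $W^{3,p}$ functions \cite{AHK}, which is more regularity than $\phi_g$ has. Our contribution is the pair of matching estimates in Section~\ref{sec:estimates}, which let duality act directly between the graph and the continuum.

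\subsection{Setting and main results}\label{sec:setting}

Let $d\ge1$, $n\ge2$ and $0<\eps\le1$. The vertex set $\X=\{x_1,\dots,x_n\}$ consists of independent samples from $\rho$, and the weights are
\[
w_{xy}=\eta_\eps(|x-y|),\qquad \eta_\eps(t)=\eps^{-d}\eta(t/\eps).
\]
The following assumptions are in force throughout. They are those of \cite{BCMHY}, except that $\rho\in C^{1,1}$ is required there.

\begin{assumption}\label{ass:eta}
The kernel $\eta:[0,\infty)\to[0,\infty)$ is non-increasing, is positive and continuous at $0$, vanishes on $(1,\infty)$, and has $\int_{\R^d}\eta(|z|)\dd z=1$.
\end{assumption}

\begin{assumption}\label{ass:omega}
The domain $\Omega\subset\R^d$ is open, connected and bounded, with $C^{1,1}$ boundary.
\end{assumption}

\begin{assumption}\label{ass:rho}
The probability density $\rho$ is Lipschitz on $\Omega$, and $0<\rho_{\min}\le\rho\le\rho_{\max}$.
\end{assumption}

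We put $\sigma_\eta=\int_{\R^d}z_1^2\,\eta(|z|)\dd z$ and fix $r_0\in(0,\frac12]$ with $\eta(2r_0)>0$. The labels are a finite set $\Gamma\subset\Omega$ and real numbers $a_x$, not depending on the sample, with
\[
\sum_{x\in\Gamma}a_x=0,\qquad A:=\sum_{x\in\Gamma}|a_x|.
\]
Let $u$ solve \eqref{eq:pde} and let $\une$ be the Poisson learning solution, defined in \eqref{eq:une} below. Informally, our result is that for each $\alpha\in(0,1)$, with high probability,
\begin{equation}\label{eq:informal}
\frac1n\sum_{i=1}^n|\une(x_i)-u(x_i)|\le CA\left(\eps^\alpha+\Big(\frac{\log n}{n\eps^d}\Big)^{\frac1{d+2}}\right).
\end{equation}
The precise statements are Theorem~\ref{thm:main} and Corollary~\ref{cor:rate}. The main theorem of \cite{BCMHY}, with both of its rates and with its probability bounds, follows from the case $\alpha=\frac12$; see Corollary~\ref{cor:BCMHY}. That theorem needs $\eps$ to be at least about $(\log n/n)^{\frac1{3d}}$, and smaller bandwidths are posed as an open problem in \cite[Section~1.2]{BCMHY}. The bound \eqref{eq:informal} tends to zero as soon as $\eps\to0$ and $n\eps^d/\log n\to\infty$.

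\subsection{Calculus on random geometric graphs}

For $v,\zeta:\X\to\R$ we write
\[
\ip{v,\zeta}=\frac1n\sum_{x\in\X}v(x)\zeta(x),\qquad
\lone{v}=\frac1n\sum_{x\in\X}|v(x)|,\qquad
\deg(x)=\sum_{y\in\X}w_{xy},
\]
and $\ell^2_0(\X)$ is the space of $v$ with $\sum_x\deg(x)v(x)=0$. The graph Laplacian
\[
\Lap v(x)=\frac{2}{\sigma_\eta\eps^2(n-1)}\sum_{y\in\X}w_{xy}\big(v(x)-v(y)\big)
\]
obeys the summation by parts formula
\begin{equation}\label{eq:form}
\ip{\Lap v,\zeta}=\frac1{\sigma_\eta\eps^2n(n-1)}\sum_{x,y\in\X}w_{xy}\big(v(x)-v(y)\big)\big(\zeta(x)-\zeta(y)\big).
\end{equation}
For $x\in\Gamma$ let $\tau(x)$ be a vertex nearest to $x$. The Poisson learning solution is\footnote{By \eqref{eq:form}, this is exactly the minimization problem that defines $\une$ in \cite[Section~5]{BCMHY}. The graph Laplacian is written there without the factor $2$, which is needed for \eqref{eq:form} and \eqref{eq:EL}.}
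\begin{equation}\label{eq:une}
\une=\argmin_{v\in\ell^2_0(\X)}\Big\{\frac12\ip{\Lap v,v}-\sum_{x\in\Gamma}a_xv(\tau(x))\Big\}.
\end{equation}
It exists and is unique if the graph is connected. Adding a constant to $v$ does not change the functional, so
\begin{equation}\label{eq:EL}
\ip{\Lap\une,\zeta}=\sum_{x\in\Gamma}a_x\zeta(\tau(x))\ \text{ for all }\zeta,
\qquad\text{and hence}\qquad\lone{\Lap\une}\le A.
\end{equation}

\subsection{Notation}

We write $X\lesssim Y$ for $X\le CY$, $X=\bigO(Y)$ for $|X|\lesssim Y$, and $X\asymp Y$ for $X\lesssim Y\lesssim X$. Constants may depend on $\Omega,\rho,\eta$ and on fixed exponents such as $\alpha$. They never depend on $n$, $\eps$, the labels, or the parameter $\lambda$ below. A hypothesis $X\ll1$ asks that $X$ be below a sufficiently small constant of this kind. For $d=1$ we read $\frac{d}{d-1}$ and $\frac1{d-1}$ as $\infty$. The boundary strip is $\partial_\eps\Omega=\{x\in\Omega:\dist(x,\partial\Omega)\le\eps\}$. As $\partial\Omega$ is Lipschitz, for $0<r\le1$ we have
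\begin{equation}\label{eq:volume}
|B(x,r)\cap\Omega|\gtrsim r^d\ \text{ if }x\in\overline\Omega,\qquad
|B(x,r)\setminus\Omega|\gtrsim r^d\ \text{ if }x\in\partial\Omega .
\end{equation}

\section{Poisson equations with measure data and their dual}\label{sec:continuum}

This section collects what we need about the continuum equation.

\begin{definition}\label{def:solution}
A function $u\in W^{1,p}(\Omega)$, $p>1$, is a \emph{distributional solution} of \eqref{eq:pde} if $\int_\Omega\rho^2u\dd x=0$ and
\[
\int_\Omega\rho^2\nabla u\cdot\nabla\zeta\dd x=\sum_{x\in\Gamma}a_x\zeta(x)\qquad\text{for all }\zeta\in C^\infty(\overline\Omega).
\]
\end{definition}

We use one result from elliptic regularity theory. For the operator with an added zero order term it is \cite[Theorem~2.4.2.7]{Grisvard}. The form below follows by the Fredholm alternative, since only constants solve the homogeneous problem.

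\begin{theorem}[$W^{2,q}$ estimate]\label{thm:neumann}
Let $1<q<\infty$ and $f\in L^q(\Omega)$ with $\int_\Omega f\dd x=0$. There is a unique $\phi=Sf\in W^{2,q}(\Omega)$ such that $-\Div(\rho^2\nabla\phi)=f$ in $\Omega$, $\partial\phi/\partial\nu=0$ on $\partial\Omega$, and $\int_\Omega\rho^2\phi\dd x=0$. It satisfies $\|\phi\|_{W^{2,q}(\Omega)}\lesssim\|f\|_{L^q(\Omega)}$.
\end{theorem}

Integration by parts gives
\begin{equation}\label{eq:weak}
\int_\Omega\rho^2\nabla(Sf)\cdot\nabla\zeta\dd x=\int_\Omega f\zeta\dd x\qquad\text{for all }\zeta\in W^{1,\frac q{q-1}}(\Omega).
\end{equation}
For $g\in L^q(\Omega)$ with $q>d$ we define the \emph{dual solution}
\[
\phi_g=S(g-c_g\rho^2),\qquad c_g=\frac{\int_\Omega g\dd x}{\int_\Omega\rho^2\dd x}.
\]
By Sobolev extension and Morrey's inequality, $\phi_g$ extends to $\R^d$ with
\begin{equation}\label{eq:C1a}
\|\phi_g\|_{C^{1,1-d/q}(\R^d)}\lesssim\|g\|_{L^q(\Omega)}.
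\end{equation}

\begin{proposition}\label{prop:continuum}
Let $1<p<\frac d{d-1}$. Equation \eqref{eq:pde} has exactly one distributional solution $u\in W^{1,p}(\Omega)$. It does not depend on $p$, it satisfies $\|u\|_{W^{1,p}(\Omega)}\lesssim A$, and
\begin{equation}\label{eq:duality}
\int_\Omega gu\dd x=\sum_{x\in\Gamma}a_x\phi_g(x)\qquad\text{for all }g\in L^\infty(\Omega).
\end{equation}
\end{proposition}

\begin{proof}
Existence and the bound are classical; Appendix~\ref{app:continuum} derives them from Theorem~\ref{thm:neumann}. Let $q=\frac p{p-1}>d$. Smooth functions are dense in $W^{1,q}(\Omega)$, which embeds in $C(\overline\Omega)$, so we may take $\zeta=\phi_g$ in Definition~\ref{def:solution}. Comparing with \eqref{eq:weak} for $\zeta=u$ gives \eqref{eq:duality}, and this formula determines $u$.
\end{proof}

The limit in \cite{BCMHY} is written as a sum of Green's functions. That sum is a distributional solution, so it equals $u$.

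\section{Extending graph functions to the continuum}\label{sec:extension}

We fix $\alpha\in(0,1)$ and an accuracy $\lambda$, and define a length $\delta$, subject to
\begin{equation}\label{eq:parameters}
\eps^\alpha\le\lambda\le\frac{r_0}2,\qquad\delta=\lambda\eps .
\end{equation}
In particular $\eps\le\lambda$ and $2\delta\le r_0\eps\le\eps/2$.

\subsection{Transportation maps}

Choose a maximal $\frac\delta2$-separated subset of $\Omega$, and let $\Q$ be the partition of $\Omega$ into its Voronoi cells, with ties broken by a fixed order. The cell of a point $z$ contains $\Omega\cap B(z,\frac\delta4)$ and lies in $B(z,\frac\delta2)$. So each cell has diameter at most $\delta$ and volume $\asymp\delta^d$, and there are $\asymp\delta^{-d}$ cells. Let $n_Q$ be the number of samples in $Q$, and let $\Good$ be the event that the samples are distinct and
\[
\Big|\frac{n_Q}n-\int_Q\rho\dd x\Big|\le\lambda\int_Q\rho\dd x\qquad\text{for all }Q\in\Q .
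\]
By Chernoff's inequality a given cell violates this with probability at most $2\exp(-\frac13\lambda^2n\int_Q\rho\dd x)$. Therefore
\begin{equation}\label{eq:chernoff}
\mathbb P(\Good)\ge1-C(\lambda\eps)^{-d}\exp(-cn\eps^d\lambda^{d+2}).
\end{equation}
\emph{Until the end of Section~\ref{sec:estimates} we fix a sample in $\Good$, and all arguments are deterministic.}

Each cell contains a sample, so $\frac1n\lesssim\delta^d\le\lambda$. Split each $Q$ into $n_Q$ Borel sets of equal volume, and let $T:\Omega\to\X$ send these sets to the $n_Q$ different samples in $Q$. Put $\rho_n=n_Q/(n|Q|)$ on $Q$. For $v:\X\to\R$ we write $\hat v=v\circ T$. By construction, and since $\rho$ is Lipschitz,
\begin{equation}\label{eq:transport}
|T(x)-x|\le\delta,\qquad\rho_n\asymp1,\qquad|\rho_n-\rho|\lesssim\lambda,\qquad
\frac1n\sum_{x\in\X}v(x)=\int_\Omega\hat v\rho_n\dd x .
\end{equation}
Sums over edges become integrals against the kernel
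\[
K(x,y)=\frac n{n-1}\,w_{T(x)T(y)}\,\rho_n(x)\rho_n(y),\qquad x,y\in\Omega .
\]
Indeed, by \eqref{eq:transport}, for every $F:\X^2\to\R$ and $x\in\Omega$,
\begin{gather}
\frac1{n(n-1)}\sum_{y,z\in\X}w_{yz}F(y,z)=\iint_{\Omega^2}K(y,z)F(T(y),T(z))\dd y\dd z,\label{eq:edges}\\
\kappa(x):=\int_\Omega K(x,y)\dd y=\frac{\rho_n(x)\deg(T(x))}{n-1}.\label{eq:kappa}
\end{gather}

\begin{lemma}\label{lem:kernel}
The following hold for $x,y\in\Omega$.
\begin{enumerate}[label=(\roman*)]
\item We have $\eps^{-d}\one_{\{|x-y|\le r_0\eps\}}\lesssim K(x,y)\lesssim\eps^{-d}\one_{\{|x-y|\le2\eps\}}$. Moreover $\kappa\asymp1$, $\deg\asymp n$, and the graph is connected.
\item There is a function $J\ge0$, supported in $\{|z|\le2\eps\}$ and with $\int_{\R^d}J\dd z\lesssim\lambda$, such that
\[
\big|K(x,y)-\rho(x)^2\eta_\eps(|x-y|)\big|+\lambda K(x,y)\le J(x-y).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
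Set $\eta(t)=\eta(0)$ for $t<0$. By monotonicity, both $w_{T(x)T(y)}$ and $\eta_\eps(|x-y|)$ lie between $\eta_\eps(|x-y|+2\delta)$ and $\eta_\eps(|x-y|-2\delta)$. This gives the bounds on $K$. Those on $\kappa$ and $\deg$ follow from \eqref{eq:volume} and \eqref{eq:kappa}. The vertices $T(x)$ and $T(y)$ are equal or adjacent whenever $|x-y|\le r_0\eps$. Since $\Omega$ is connected and $T$ is onto, the graph is connected.

For $|x-y|\le2\eps$ we have $\frac n{n-1}\rho_n(x)\rho_n(y)=\rho(x)^2+\bigO(\lambda)$. Hence the inequality in (ii) holds with
\[
J(z)=C\big(\eta_\eps(|z|-2\delta)-\eta_\eps(|z|+2\delta)+\lambda\eps^{-d}\big)\one_{\{|z|\le2\eps\}}.
\]
In polar coordinates,
\[
\int_{\R^d}J\dd z\lesssim\lambda+\int_0^\infty\big(\eta(t-2\lambda)-\eta(t+2\lambda)\big)\dd t\le\lambda+4\lambda\eta(0).\qedhere
\]
\end{proof}

\subsection{Bounded variation at the scale of the bandwidth}

We extend $U\in L^1(\Omega)$ by zero to $\R^d$ and define
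\[
\bv U=\Lone U+\frac1\eps\sup_{|h|\le4\eps}\|U(\cdot+h)-U\|_{L^1(\R^d)}.
\]
If $H\ge0$ is supported in $\{|z|\le4\eps\}$, then Fubini's theorem gives
\begin{equation}\label{eq:fubini}
\iint_{\R^d\times\R^d}H(x-y)|U(x)-U(y)|\dd x\dd y\le\eps\|H\|_{L^1(\R^d)}\bv U.
\end{equation}
The next lemma contains a trace inequality and a Sobolev inequality for this norm, and bounds the norm by the variation along edges.

\begin{lemma}\label{lem:bv}
Let $U\in L^1(\Omega)$, $s=1+\frac1d$, and $M_\eps U(x)=\eps^{-d}\int_{B(x,2\eps)}|U|\dd y$. Then
\begin{enumerate}[label=(\roman*)]
\item $\|U\|_{L^1(\partial_\eps\Omega)}\lesssim\eps\bv U$,
\item $\|M_\eps U\|_{L^s(\R^d)}\lesssim\bv U$,
\item $\bv U\lesssim\Lone U+\eps^{-1}\iint_{\Omega^2}K(x,y)|U(x)-U(y)|\dd x\dd y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $H=\eps^{-d}\one_{B(0,2\eps)}$ in \eqref{eq:fubini} and keep only $x\in\partial_\eps\Omega$ and $y\notin\Omega$. There $U(y)=0$, and $|B(x,2\eps)\setminus\Omega|\gtrsim\eps^d$ by \eqref{eq:volume}.

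(ii) Fix $\chi\in C_c^\infty(B(0,1))$ with $\chi\ge0$ and $\chi=1$ on $B(0,\frac12)$, and let $\chi_r=r^{-d}\chi(\cdot/r)$. Then $M_\eps U\lesssim Z:=\chi_{4\eps}*|U|$, and
\[
\nabla Z(x)=\int_{\R^d}\nabla\chi_{4\eps}(x-y)\big(|U(y)|-|U(x)|\big)\dd y .
\]
So $\|Z\|_{W^{1,1}(\R^d)}\lesssim\bv U$ by \eqref{eq:fubini}. Now use the embedding $W^{1,1}(\R^d)\subset L^s(\R^d)$.

(iii) Denote the double integral by $I$. For $x,y\in\Omega$ put
\[
m(x,y)=\frac{\chi_{r_0\eps}(x-y)}{\int_\Omega\chi_{r_0\eps}(x-z)\dd z},\qquad W(x)=\int_\Omega m(x,y)U(y)\dd y .
\]
The denominator is $\gtrsim1$ by \eqref{eq:volume}, so $m+\eps|\nabla_xm|\lesssim K$ by Lemma~\ref{lem:kernel}(i). Since $\int_\Omega m\dd y=1$ and $\int_\Omega\nabla_xm\dd y=0$, the quantities $W(x)-U(x)$ and $\nabla W(x)$ are the integrals of $U(y)-U(x)$ against $m$ and $\nabla_xm$. Thus
\[
\Lone{W-U}+\eps\Lone{\nabla W}\lesssim I.
\]
The extension of $W$ by zero has total variation $\Lone{\nabla W}+\|W\|_{L^1(\partial\Omega)}$, which is $\lesssim\|W\|_{W^{1,1}(\Omega)}$ by the trace theorem \cite[Chapters~4 and~5]{EG}. Translation by $h$ changes a $BV$ function in $L^1(\R^d)$ by at most $|h|$ times its total variation. Hence
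\[
\bv U\lesssim\eps^{-1}\Lone{U-W}+\|W\|_{W^{1,1}(\Omega)}\lesssim\Lone U+\eps^{-1}I.\qedhere
\]
\end{proof}

\section{Regularity and consistency for the graph Laplacian}\label{sec:estimates}

The following two propositions are the core of the proof. Both hold under \eqref{eq:parameters} for every sample in $\Good$.

\begin{proposition}[Regularity]\label{prop:regularity}
For all $v:\X\to\R$,
\[
\bv{\hat v}\lesssim\Lone{\hat v}+\lone{\Lap v}.
\]
\end{proposition}

\begin{proposition}[Consistency]\label{prop:consistency}
For all $v\in\ell^2_0(\X)$ and all $g\in L^\infty(\Omega)$ with $|g|\le1$,
\[
\Big|\int_\Omega g\hat v\dd x-\ip{\Lap v,\phi_g}\Big|\lesssim\lambda\bv{\hat v}.
\]
\end{proposition}

\subsection{Regularity\texorpdfstring{, proof of Proposition~\ref{prop:regularity}}{}}\label{sec:regularity}

We begin with an interpolation inequality valid on any finite weighted graph with positive degrees. Let $\mu_{xy}=w_{xy}/\sum_z\deg(z)$. This is a symmetric probability measure on pairs of vertices, with marginal $\pi(x)=\deg(x)/\sum_z\deg(z)$. Put
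\[
\TV(v)=\sum_{x,y}\mu_{xy}|v(x)-v(y)|,\qquad Pv(x)=\frac1{\deg(x)}\sum_yw_{xy}v(y).
\]
By the triangle inequality, $\TV(v)\le2\|v\|_{L^1(\pi)}$ and $\|Pv\|_{L^1(\pi)}\le\|v\|_{L^1(\pi)}$.

\begin{lemma}\label{lem:interpolation}
For every $s>1$ and every graph function $v$,
\[
\TV(v)^2\le\frac{6s}{s-1}\,\|v\|_{L^s(\pi)}\,\|v-Pv\|_{L^1(\pi)}.
\]
\end{lemma}

\begin{proof}
By homogeneity we may assume $\|v\|_{L^s(\pi)}=1$. Let $\beta(t)=\int_0^t(1+|z|^s)^{-1}\dd z$, so that $|\beta|\le\frac s{s-1}$. Between two numbers $a$ and $b$ we have $\beta'\ge(1+|a|^s+|b|^s)^{-1}$, and therefore
\[
|a-b|^2\le(1+|a|^s+|b|^s)\,(a-b)\big(\beta(a)-\beta(b)\big).
\]
Take $a=v(x)$ and $b=v(y)$. The first factor on the right has $\mu$-mean $3$. By the Cauchy--Schwarz inequality and the symmetry of $\mu$,
\begin{align*}
\TV(v)^2&\le3\sum_{x,y}\mu_{xy}\big(v(x)-v(y)\big)\big(\beta(v(x))-\beta(v(y))\big)\\
&=6\sum_x\pi(x)\,\beta(v(x))\,\big(v(x)-Pv(x)\big)\le\frac{6s}{s-1}\|v-Pv\|_{L^1(\pi)}.\qedhere
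\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:regularity}]
Write $N=\bv{\hat v}$, $F=\lone{\Lap v}$ and $s=1+\frac1d$. Since $\deg\asymp n$, we have $\pi\asymp\frac1n$ and $|v-Pv|\asymp\eps^2|\Lap v|$. Hence
\[
\|Pv-P(Pv)\|_{L^1(\pi)}\le\|v-Pv\|_{L^1(\pi)}\lesssim\eps^2F.
\]
Next, $Pv(T(x))=\kappa(x)^{-1}\int_\Omega K(x,y)\hat v(y)\dd y=\bigO(M_\eps\hat v(x))$ by Lemma~\ref{lem:kernel}(i). So $\|Pv\|_{L^s(\pi)}\lesssim N$ by \eqref{eq:transport} and Lemma~\ref{lem:bv}(ii). Applying Lemma~\ref{lem:interpolation} to $Pv$, we get
\[
\TV(v)\le\TV(Pv)+2\|v-Pv\|_{L^1(\pi)}\lesssim\eps\sqrt{NF}+\eps^2F.
\]
By \eqref{eq:edges}, $\TV(v)\asymp\iint_{\Omega^2}K(x,y)|\hat v(x)-\hat v(y)|\dd x\dd y$. Lemma~\ref{lem:bv}(iii) now gives
\[
N\lesssim\Lone{\hat v}+\sqrt{NF}+\eps F.
\]
As $N$ is finite, Young's inequality lets us absorb it on the left.
\end{proof}

\begin{remark}
Passing from $v$ to $Pv$ is one step of the random walk smoothing of \cite{BCMHY}. Its only purpose here is to remove the spikes of $\une$ at the labeled vertices. These have height of order $n\eps^2$, so they are small in $\ell^1$ but not bounded in $\ell^s$ uniformly in $n$. Such spikes also limit the validity of Sobolev inequalities on geometric graphs \cite{MvG}.
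\end{remark}

\subsection{Consistency\texorpdfstring{, proof of Proposition~\ref{prop:consistency}}{}}\label{sec:consistency}

We use the kernel
\begin{equation}\label{eq:psi}
\psi(z)=\frac1{\sigma_\eta\eps^2}\int_{|z|}^\infty t\,\eta_\eps(t)\dd t,\qquad
\nabla\psi(z)=-\frac{\eta_\eps(|z|)}{\sigma_\eta\eps^2}\,z\quad\text{a.e.}
\end{equation}
It is nonnegative, even, Lipschitz, and supported in $\{|z|\le\eps\}$. Also $\|\nabla\psi\|_{L^1(\R^d)}\lesssim\eps^{-1}$ and $\int\psi\dd z=-\int z_1\partial_1\psi\dd z=1$.

\begin{proof}[Proof of Proposition~\ref{prop:consistency}]
Write $N=\bv{\hat v}$, $\phi=\phi_g$, $V=\rho^2\nabla\phi$ and $f=g-c_g\rho^2$, and extend $f$ and $\hat v$ by zero. Then $|f|\lesssim1$. By \eqref{eq:C1a} with $q=\frac d{1-\alpha}$ we have $\|\phi\|_{C^{1,\alpha}(\R^d)}\lesssim1$, and so $|V(x)-V(y)|\lesssim|x-y|^\alpha$ on $\Omega$. Testing \eqref{eq:weak} with $\psi(\cdot-y)$ gives the key identity
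\begin{equation}\label{eq:key}
\int_\Omega V(x)\cdot\nabla\psi(x-y)\dd x=(\psi*f)(y)\qquad\text{for every }y\in\Omega .
\end{equation}
Because of the Neumann condition, it holds also when $y$ is close to $\partial\Omega$.

\emph{Step 1: Linearization.} For $|x-y|\le2\eps$ we have
\[
\phi(T(x))-\phi(T(y))=\nabla\phi(x)\cdot(x-y)+\bigO(\delta+\eps^{1+\alpha}),
\]
and $\delta+\eps^{1+\alpha}\le2\lambda\eps$. By Lemma~\ref{lem:kernel}(ii), it follows that for all $x,y\in\Omega$,
\[
K(x,y)\big(\phi(T(x))-\phi(T(y))\big)=\eta_\eps(|x-y|)\,V(x)\cdot(x-y)+\bigO\big(\eps J(x-y)\big).
\]
Write \eqref{eq:form} as an integral by means of \eqref{eq:edges}, and insert this expansion. By \eqref{eq:fubini} the error term contributes $\bigO(\lambda N)$. With \eqref{eq:psi} and then \eqref{eq:key} we obtain
\begin{align}
\ip{\Lap v,\phi}&=\iint_{\Omega^2}V(x)\cdot\nabla\psi(x-y)\big(\hat v(y)-\hat v(x)\big)\dd x\dd y+\bigO(\lambda N)\notag\\
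&=\int_\Omega(\psi*f)\,\hat v\dd x-\int_\Omega b\,\hat v\dd x+\bigO(\lambda N),\label{eq:split}
\end{align}
where $b(x)=\int_\Omega V(x)\cdot\nabla\psi(x-y)\dd y$.

\emph{Step 2: The boundary term.} As $\nabla\psi$ is odd, $b$ vanishes outside $\partial_\eps\Omega$. Oddness and \eqref{eq:key} also give $\int_\Omega V(y)\cdot\nabla\psi(x-y)\dd y=-(\psi*f)(x)$, so that
\[
b(x)=\int_\Omega\big(V(x)-V(y)\big)\cdot\nabla\psi(x-y)\dd y-(\psi*f)(x)=\bigO(\eps^{\alpha-1}).
\]
By Lemma~\ref{lem:bv}(i), $|\int_\Omega b\,\hat v\dd x|\lesssim\eps^\alpha N\le\lambda N$.

\emph{Step 3: The main term.} By \eqref{eq:fubini} with $H=\psi$,
\[
\int_\Omega(\psi*f)\,\hat v\dd x=\int_\Omega f\,(\psi*\hat v)\dd x=\int_\Omega g\hat v\dd x-c_g\int_\Omega\rho^2\hat v\dd x+\bigO(\eps N).
\]
By \eqref{eq:transport} and \eqref{eq:kappa}, the condition $v\in\ell^2_0(\X)$ says that $\int_\Omega\kappa\hat v\dd x=0$. Integrating Lemma~\ref{lem:kernel}(ii) in $y$ gives $|\kappa-\rho^2|\lesssim\lambda+\one_{\partial_\eps\Omega}$, because $\eta_\eps$ has unit mass. Using Lemma~\ref{lem:bv}(i) once more,
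\[
\Big|\int_\Omega\rho^2\hat v\dd x\Big|=\Big|\int_\Omega(\rho^2-\kappa)\hat v\dd x\Big|\lesssim(\lambda+\eps)N .
\]
Since $|c_g|\lesssim1$ and $\eps\le\lambda$, the right hand side of \eqref{eq:split} equals $\int_\Omega g\hat v\dd x+\bigO(\lambda N)$.
\end{proof}

\section{Combination: Convergence rates by duality}\label{sec:combination}

We can now state and prove the convergence theorem. Throughout, $u$ is given by Proposition~\ref{prop:continuum} and $\une$ by \eqref{eq:une}.

\begin{theorem}[Main theorem]\label{thm:main}
Let Assumptions~\ref{ass:eta}--\ref{ass:rho} hold and let $0<\alpha<1$. There are $\lambda_0,C,c>0$ with the following property. If $\eps^\alpha\le\lambda\le\lambda_0$ and $0<\gamma<\frac1{d-1}$, then with probability at least
\[
1-C(\lambda\eps)^{-d}\exp(-cn\eps^d\lambda^{d+2})-2n^{-\gamma}
\]
the graph is connected and
\[
\lone{u-\une}\lesssim\lambda\sum_{x\in\Gamma}|a_x| .
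\]
\end{theorem}

To evaluate the singular function $u$ at the samples we need a routine Monte Carlo bound, proved in Appendix~\ref{app:sampling}. Let $\bar u$ be the function that equals, on each cell $Q\in\Q$, the average of $u$ over $Q$.

\begin{lemma}\label{lem:sampling}
We have $\Lone{u-\bar u}\lesssim\delta A$. If $0<\gamma<\frac1{d-1}$, then also $\lone{u-\bar u}\lesssim\delta A$ on $\Good$, outside an event of probability at most $2n^{-\gamma}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\lambda_0\le r_0/2$ and a sample in $\Good$. The graph is connected by Lemma~\ref{lem:kernel}. Put
\[
v=\une,\qquad g=\sign(\hat v-u),\qquad E=\Lone{\hat v-u}.
\]
For $x\in\Gamma$ we have $|\tau(x)-x|\le|T(x)-x|\le\delta$. So \eqref{eq:EL}, \eqref{eq:C1a} and \eqref{eq:duality} give
\[
\ip{\Lap v,\phi_g}=\sum_{x\in\Gamma}a_x\phi_g(\tau(x))=\int_\Omega gu\dd x+\bigO(\delta A).
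\]
We now apply Propositions~\ref{prop:consistency} and~\ref{prop:regularity}, together with $\lone{\Lap v}\le A$ and $\Lone u\lesssim A$:
\[
E=\int_\Omega g(\hat v-u)\dd x\lesssim\lambda\bv{\hat v}+\delta A\lesssim\lambda\big(\Lone{\hat v}+A\big)\lesssim\lambda(E+A).
\]
If $\lambda_0$ is small enough, this implies $E\lesssim\lambda A$.

The map $T$ sends each cell into itself, so $\bar u\circ T=\bar u$. By \eqref{eq:transport},
\begin{align*}
\lone{v-u}&\le\int_\Omega|\hat v-\bar u|\rho_n\dd x+\lone{u-\bar u}\\
&\lesssim E+\Lone{u-\bar u}+\lone{u-\bar u}.
\end{align*}
Lemma~\ref{lem:sampling} and \eqref{eq:chernoff} finish the proof.
\end{proof}

The choice $\lambda=\eps^{1/2}$ recovers \cite[Theorem~5.1]{BCMHY}. To state that result, let $\eps_k=\eps\sqrt k$, and let $\Theta_{d,k}$ be $\sqrt k$ for $d=1$, $\log(k+1)$ for $d=2$, and $\frac d{d-2}$ for $d\ge3$.

\begin{corollary}[Bungert, Calder, Mihailescu, Houssou and Yuan]\label{cor:BCMHY}
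Let $\eps\ll1$, $k\ge2$ and $\eps_k\le1$. There are $C_1,C_2>0$, depending only on $\Omega,\rho,\eta$, such that with
\[
q_k=kn^2\exp\big(-C_2\Theta_{d,k}^{-1}n\eps^{3d+2}\eps_k^{-2(d+1)}\big)+\exp\big(-C_2n\eps^{d+2}\eps_k^{2d}\big)+\exp\big(-C_2n\eps^{2d+2}\big),
\]
each of the following bounds has probability at least $1-C_1q_k-2^{2+\gamma}n^{-\gamma}$.
\begin{enumerate}[label=(\roman*)]
\item For constant $\rho$ and $0<\sigma<1$, with $\gamma=\frac\sigma{d-\sigma}$,
\[
\lone{u-\une}\lesssim A\log(\eps^{-1})^{\frac d2+1}\Big(\eps_k^{2-\sigma}+\eps_k^{-\frac d2}\eps^{\frac12}\Big).
\]
\item For general $\rho$, with $\gamma=\frac1{2(d-1)}$ if $d\ge2$ and $\gamma=1$ if $d=1$,
\[
\lone{u-\une}\lesssim A\log(\eps^{-1})^{\frac d2}\Big(\eps_k+\eps_k^{-\frac d2}\eps^{\frac12}\Big).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
In both cases $0<\gamma<\frac1{d-1}$. Since $\eps_k\le1$ and $\log(\eps^{-1})\ge1$, both right hand sides are at least $A\eps^{1/2}$. So the bounds follow from Theorem~\ref{thm:main} with $\alpha=\frac12$ and $\lambda=\eps^{1/2}$, and it remains to compare the probabilities.

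Let $t=n\eps^{2d+2}$ and $C_2=c/2$, so that $q_k\ge e^{-ct/2}$. If $t\le1$, there is nothing to prove once $C_1\ge e^{c/2}$. If $t\ge1$, then $n\eps^d\lambda^{d+2}=t\eps^{-1-d/2}\ge\frac12(t+\eps^{-1})$, and
\[
(\lambda\eps)^{-d}\exp(-cn\eps^d\lambda^{d+2})\le\eps^{-\frac{3d}2}e^{-\frac c{2\eps}}\,e^{-\frac{ct}2}\lesssim q_k.\qedhere
\]
\end{proof}

\begin{remark}
The statement in \cite{BCMHY} assumes in addition that $\rho\in C^{1,1}$, $n\eps^{2d}\ge1$, $\eps\le\eps_k^d$, and $\dist(\Gamma,\partial\Omega)\ge24(d+2)\eps_k\log(\eps^{-1})^{1/2}$. None of these conditions is needed here. In particular, the labels may lie arbitrarily close to the boundary.
\end{remark}

Taking $\lambda$ as small as the probability bound permits gives \eqref{eq:informal}.

\begin{corollary}\label{cor:rate}
Let $0<\alpha<1$ and $0<\gamma<\frac1{d-1}$. If $\eps\ll1$ and $\frac{\log n}{n\eps^d}\ll1$, then with probability at least $1-Cn^{-\gamma}$,
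\[
\lone{u-\une}\lesssim A\left(\eps^\alpha+\Big(\frac{\log n}{n\eps^d}\Big)^{\frac1{d+2}}\right).
\]
In particular, the error is $\bigO(A\eps^\alpha)$ if $\eps\ge(\log n/n)^{\frac1{2d+2}}$.
\end{corollary}

\begin{proof}
Use Theorem~\ref{thm:main} with $\lambda=\eps^\alpha+\big(\frac{M\log n}{n\eps^d}\big)^{\frac1{d+2}}$, where $M=\max\{2,(1+\gamma)/c\}$. Then $n(\lambda\eps)^d\ge n\eps^d\lambda^{d+2}\ge M\log n\ge1$. Hence $(\lambda\eps)^{-d}\exp(-cn\eps^d\lambda^{d+2})\le n^{1-cM}\le n^{-\gamma}$.
\end{proof}

\phantomsection
\appendix

\section{Proofs from \texorpdfstring{Section~\ref{sec:continuum}}{Section 2}}\label{app:continuum}

\begin{proof}[Existence and the bound in Proposition~\ref{prop:continuum}]
Let $q=\frac p{p-1}>d$. For $0<r\le1$ put
\[
f_r=\sum_{x\in\Gamma}a_x\frac{\one_{B(x,r)\cap\Omega}}{|B(x,r)\cap\Omega|},\qquad u_r=Sf_r,\qquad U_r=u_{r/2}-u_r .
\]
By \eqref{eq:volume} and Theorem~\ref{thm:neumann}, $\|u_r\|_{W^{2,p}(\Omega)}\lesssim\|f_r\|_{L^p(\Omega)}\lesssim Ar^{-d/q}$. For $g\in L^q(\Omega)$, two applications of \eqref{eq:weak}, followed by \eqref{eq:C1a}, give
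\[
\int_\Omega gU_r\dd x=\int_\Omega\rho^2\nabla\phi_g\cdot\nabla U_r\dd x=\int_\Omega(f_{r/2}-f_r)\phi_g\dd x\le2Ar\Lip(\phi_g)\lesssim Ar\|g\|_{L^q(\Omega)}.
\]
Hence $\|U_r\|_{L^p(\Omega)}\lesssim Ar$. By the interpolation inequality \cite[Theorem~5.2]{AF},
\[
\|U_r\|_{W^{1,p}(\Omega)}^2\lesssim\|U_r\|_{L^p(\Omega)}\|U_r\|_{W^{2,p}(\Omega)}\lesssim A^2r^{1-d/q}.
\]
Summing over $r=2^{-j}$, we see that $u_{2^{-j}}$ converges in $W^{1,p}(\Omega)$ to a function $u$ with $\|u\|_{W^{1,p}(\Omega)}\lesssim A$. Passing to the limit in \eqref{eq:weak} and in the mean zero condition shows that $u$ is a distributional solution.
\end{proof}

\section{Proofs from \texorpdfstring{Section~\ref{sec:combination}}{Section 5}}\label{app:sampling}

\begin{proof}[Proof of Lemma~\ref{lem:sampling}]
Let $p=1+\gamma<\frac d{d-1}$. By Proposition~\ref{prop:continuum}, $u$ has an extension $\tilde u$ with $\|\tilde u\|_{W^{1,p}(\R^d)}\lesssim A$. Jensen's inequality gives
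\begin{align*}
\|u-\bar u\|_{L^p(\Omega)}^p&\le\sum_{Q\in\Q}\frac1{|Q|}\iint_{Q^2}|u(x)-u(y)|^p\dd x\dd y\\
&\lesssim\delta^{-d}\int_{|h|\le\delta}\|\tilde u(\cdot+h)-\tilde u\|_{L^p(\R^d)}^p\dd h\lesssim(\delta A)^p,
\end{align*}
which implies the first claim.

If $d=1$, the cells are intervals and $|u-\bar u|\le\int_Q|u'|\dd x$ on $Q$. On $\Good$ we have $n_Q/n\lesssim\delta$, so $\lone{u-\bar u}\lesssim\delta\Lone{u'}\lesssim\delta A$.

If $d\ge2$, then $p<2$. Let $m=(\int_\Omega|u-\bar u|^p\rho\dd x)^{1/p}\lesssim\delta A$; we may assume $m>0$. The variables $Y_i=|u(x_i)-\bar u(x_i)|/m$ are independent with $\mathbb EY_i^p=1$. By Markov's inequality, the probability that some $Y_i$ exceeds $n$ is at most $n^{1-p}$. The truncations $\min\{Y_i,n\}$ have mean at most $1$ and variance at most $n^{2-p}$. By Chebyshev's inequality, their average exceeds $2$ with probability at most $n^{1-p}$. Thus $\lone{u-\bar u}\le2m$ outside an event of probability at most $2n^{-\gamma}$.
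\end{proof}

\end{document}
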